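\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{ass}{Assertion}[section]
\newtheorem{cor}[ass]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{fact}{Fact}
\newtheorem{prob}[ass]{Problem}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\kk{{\bf k}}
\def\St{\mathrm{St}}

\begin{document}

\title{{\Large Intermediate growth functions\\ of finitely presented cancellative monoids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Saito's growth function $P_{M,\deg}(t)$ of a cancellative monoid $M$ with a discrete degree map counts the elements of $M$ up to right multiplication by units. We construct a {\it finitely presented} cancellative monoid with
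\[
P_{M,\deg}(t)=\frac1{(1-t)^2}+\frac{t\,(2+t-2t^2)}{(1-t)^3(1-t^2)}\prod_{j\ge1}\frac1{1-t^j}.
\]
Its growth is neither polynomial nor exponential. We also realize the growth $\exp(n^\alpha)$ for every algebraic $\alpha\in(0,1)$, arbitrarily slow computable superpolynomial growth, and polynomial growth of irrational degree. All these monoids embed in groups, and they have the same infinite group of units.

Saito asked for which monoids the skew growth function $1/P_{M,\deg}$ has a holomorphic zero at the radius of convergence of $P_{M,\deg}$. We show that this is undecidable for finitely presented cancellative monoids.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a cancellative monoid with group of units $G$. Following Saito \cite{S}, a {\it discrete degree map} is a homomorphism $\deg:M\to\R_{\ge0}$ which vanishes exactly on $G$ and for which all the numbers
\[
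V_M(n):=\#\{uG\in M/G\mid \deg(u)\le n\}
\]
are finite. The {\it growth function} of $(M,\deg)$ is
\[
P_{M,\deg}(t):=\sum_{uG\in M/G}t^{\deg(u)} .
\]
The inversion formula of \cite{S} identifies $1/P_{M,\deg}$ with the {\it skew growth function} $N_{M,\deg}$, a signed enumeration of towers of minimal common multiples. For an Artin monoid, $N_{M,\deg}$ is a polynomial. In general the towers may have any height, and Saito points out how little is known about the functions which arise.

For the word growth of groups, the basic questions of this kind are those of Milnor \cite{Mi}. Is the growth always polynomial or exponential? Is the degree of polynomial growth always an integer? The second has a positive answer by Gromov's theorem \cite{Gr}, which Grigorchuk extended to cancellative semigroups \cite{G2}. The first has a negative answer for finitely generated groups \cite{G1}, and is open for finitely presented groups. The gap conjecture predicts that a group of growth less than $\exp(\sqrt n)$ has polynomial growth (see \cite{G3}), and a smaller gap is known to exist \cite{S-T}. Without cancellativity, finitely presented algebras and monoids of intermediate growth have long been known \cite{Sh}\cite{Ko} (see also \cite{Kc}).

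In the present paper we answer these questions for the growth function $P_{M,\deg}$. The answers are negative, even under finite presentation. Namely (\S5 Theorem and its Corollary), {\it each of the following holds for some finitely presented cancellative monoid with an integral discrete degree map}:\footnote{We write $f\asymp g$ if $f/g$ stays between two positive constants in the limit considered, and $\N:=\Z_{\ge0}$.}
\begin{itemize}
\item[i)] $\log V_M(n)\asymp n^\alpha$, for any given algebraic number $0<\alpha<1$;
\item[ii)] $V_M(n)$ grows faster than every polynomial and is eventually less than $n^{f(n)}$, for any given computable nondecreasing unbounded $f$;
\item[iii)] $V_M(n)\asymp n^\theta$ with $\theta$ irrational.
\end{itemize}
Further, the class of monoids which \cite[Problem 5.7]{S} asks us to describe cannot be recognized by an algorithm (\S6).

The group of units of our monoids is infinite, as the setting of \cite{S} allows. When it is finite, $V_M$ is equivalent to the ordinary word growth. We do not settle that case, nor Milnor's problem for finitely presented groups.

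Let us explain the construction in its simplest case. Under the relations $ab=ba$ and $cb=aca$, the word $ca^{n_1}\cdots ca^{n_k}$ can be rewritten so as to contain $cca$ if and only if $n_i<n_{i+1}$ for some $i$. So the further relation $cca=0$ leaves essentially only the partitions. Up to reversal of words, this is Kobayashi's monoid \cite{Ko}. Its zero destroys cancellativity on both sides, and we repair the two sides separately.

First, instead of sending $cca$ to zero, we let it {\it erase} the word on its left, of which only a commutative image is retained. Finitely many relations suffice for this, and the result is left cancellative. Left cancellative monoids with irrational growth functions were obtained in \cite{G-G-S-S}, and a way of passing from monoids with zero to left cancellative monoids is given in \cite{F-P-Z}. The new point here is that the presentation remains finite.

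Second, we store the erased information in a group of units. We show that {\it every left cancellative monoid with a finite homogeneous presentation is of the form $M/G$ for a finitely presented cancellative monoid $M$}. One finitely presented group $G$, made from a Steinberg group, serves for all of them.

The paper is arranged as follows. Erasure is introduced in \S2, and applied to the example above. In \S3 we apply it to arbitrary counter systems, in the tradition of the use of Minsky machines in algebra (see \cite{K-S}). The units are adjoined in \S4. The main theorem is stated and proven in \S5, and \S6 treats the skew growth function.

\section{Left cancellative monoids by erasure}

We call a presentation {\it homogeneous} if the generators have positive integral degrees and the two sides of each relation have equal degree. The monoid $\Lambda$ so presented has no unit other than $1$, and we define $V_\Lambda$ and $P_{\Lambda,\deg}$ by counting its elements.

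\begin{definition}
1. An {\it erasure datum} consists of

i) a finite oriented graph, whose edges are called {\it letters}, and a finite set of relations $v=v'$ between non-empty paths with the same endpoints;

ii) a free commutative monoid $A$ of finite rank, and a map $\pi$ from the letters to $A\setminus\{1\}$ whose multiplicative extension to paths respects the relations;

iii) a finite set of non-empty paths, called {\it triggers}.

\smallskip
2. Let $\Gamma$ consist of a symbol $1$ and of the classes of non-empty paths modulo the relations. Concatenation is a partial product on $\Gamma$, and products with $1$ are always defined. Let $J\subset\Gamma$ be the set of classes of paths which contain a trigger.

\smallskip
3. The monoid $\Lambda$ of the datum is generated by the letters and the basis of $A$. Its relations are those of i), the commutation relations of $A$, and
\begin{equation}\label{erase}
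z\,\tau=\pi(z)\,\tau ,
\end{equation}
where $z$ is any letter and $\tau$ is a trigger, a basis element of $A$, or a letter such that $z\tau$ is not a path.
\end{definition}

This presentation is finite. It is homogeneous if the basis of $A$ has degree $1$ and $\deg(z):=\deg\pi(z)$. We consider three conditions on the datum.

\medskip
\noindent
(C1) For a letter $z$, the equality $zv=zv'$ in $\Gamma$ implies $v=v'$.

\smallskip
\noindent
(C2) There is a set $S\subset J$ such that $J$ is the disjoint union of the sets $\Gamma s$, $s\in S$.

\medskip
Assuming (C2), put $[us]:=(\pi(u),s)$ for $s\in S$. This depends only on the element $us$, since $A$ is cancellative. For $v\in\Gamma\setminus J$, put $[v]:=(1,v)$.

\medskip
\noindent
(C3) For each letter $z$, the map $v\mapsto[zv]$ is injective on $\{v\notin J\mid zv\in J\}$, and on this set the first component of $[zv]$ is never divisible by $\pi(z)$.

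\begin{ass}\label{A:erase}
Assume {\rm (C1)--(C3)}. Then $\Lambda$ is left cancellative, and each of its elements is uniquely a product $\omega v$ with $\omega\in A$ and $v\in(\Gamma\setminus J)\cup S$. Hence
\begin{equation}\label{PL}
P_{\Lambda,\deg}(t)=(1-t)^{-\mathrm{rank}A}\Big(\sum_{v\in\Gamma\setminus J}t^{\deg(v)}+\sum_{s\in S}t^{\deg(s)}\Big).
\end{equation}
\end{ass}

\begin{proof}
Put $\Omega:=A\times((\Gamma\setminus J)\cup S)$. Let $A$ act on the first factor, and let a letter $w$ act by
\begin{equation}\label{act}
w(\omega,v):=
\begin{cases}
[wv]&\text{if $\omega=1$, $v\notin J$ and $wv$ is defined},\\
(\pi(w)\omega,v)&\text{otherwise.}
\end{cases}
\end{equation}

a) {\it This is an action of $\Lambda$.} Since $[z(us)]=(\pi(z)\pi(u),s)$, induction on the length shows that \eqref{act} holds for every non-empty path $w$. So the relations of $\Gamma$ are respected. Let $z,\tau$ be as in \eqref{erase}. A pair $(\omega,v)$ in the image of $\tau$ has $\omega\ne1$, or $v\in S$, or $zv$ undefined. Thus $z$ acts on it as $\pi(z)$, and \eqref{erase} is respected.

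b) {\it The map $\Omega\to\Lambda$, $(\omega,v)\mapsto\omega v$, commutes with left multiplication.} Applying \eqref{erase} from right to left, we get $u\tau=\pi(u)\tau$ in $\Lambda$ for every word $u$ in the letters and every trigger $\tau$. Hence $uv=\pi(u)v$ for all $v\in J$. This settles the first case of \eqref{act}, and the second when $\omega=1$ and $v\in S$. If $\omega\neq1$ or $wv$ is undefined, we use \eqref{erase} directly.

By b) the map $\Omega\to\Lambda$ is onto. It is injective because $\omega v$ sends $(1,1)$ to $(\omega,v)$. It remains to see that each generator acts injectively on $\Omega$. This is clear for $A$. For a letter $z$, the images are of three kinds:
\begin{itemize}
\item pairs $(1,zv)$ with $zv\notin J$;
\item pairs $[zv]$ with $v\notin J$ and $zv\in J$;
\item pairs $(\pi(z)\omega,v)$ from the second case of \eqref{act}.
\end{itemize}
The first two kinds differ in their second components. Only in the third kind is the first component divisible by $\pi(z)$. Within each kind the image determines the argument, by (C1), (C3) and the cancellativity of $A$ respectively.
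\end{proof}

\begin{example}
Take one vertex, letters $a,b,c$, the relations $ab=ba$, $cb=aca$, and the trigger $cca$. Let $A$ have the basis $\alpha,\gamma$, and put $\pi(a)=\alpha$, $\pi(b)=\alpha^2$, $\pi(c)=\gamma$. Then $\Lambda$ has five generators and twelve relations.

The rules $ab\to ba$ and $cb\to aca$ terminate and have no overlaps. So every element of $\Gamma$ has a unique form
\[
v=b^ma^{n_0}\,ca^{n_1}\cdots ca^{n_k}\qquad(k\ge0).
\]
Left multiplication by $a$ or $b$ increases $n_0$ or $m$ by one, and $c\,b^ma^{n_0}=a^mca^{m+n_0}$. This proves (C1), and shows that left multiplication does not disturb the part $ca^{n_1}\cdots ca^{n_k}$. From
\[
cca\cdot b^ma^n=ca^m\,ca^{m+n+1}
\]
we see that $v\in J$ if and only if $n_i<n_{i+1}$ for some $i\ge1$. Taking the last such $i$, we get (C2) with
\[
S=\{ca^{n_1}\cdots ca^{n_k}\mid k\ge2,\ n_1<n_2\ge n_3\ge\cdots\ge n_k\}.
\]
Only the letter $c$ can move an element $v\notin J$ into $J$. In that case $[cv]=(\alpha^m,\,ca^{m+n_0}ca^{n_1}\cdots ca^{n_k})$, which proves (C3).

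Put $\varphi(t):=\prod_{j\ge1}(1-t^j)$. The words $ca^{n_1}\cdots ca^{n_k}$ with $n_1\ge\cdots\ge n_k$ are enumerated by $\varphi^{-1}$. Therefore the two sums in \eqref{PL} are
\[
\frac{\varphi^{-1}}{(1-t)(1-t^2)}\qquad\text{and}\qquad\frac{t\,\varphi^{-1}}{1-t}-(\varphi^{-1}-1),
\]
and we obtain
\begin{equation}\label{euler}
P_{\Lambda,\deg}(t)=\frac1{(1-t)^2}+\frac{t\,(2+t-2t^2)}{(1-t)^3(1-t^2)\,\varphi(t)} .
\end{equation}
\end{example}

\section{The monoid of a counter system}

We now replace the condition $n_i\ge n_{i+1}$ of the Example by one step of an arbitrary computation.

A subset of $\N^d$ is {\it semilinear} if it is first-order definable in $(\N,+)$. Such a set is a finite disjoint union of {\it simple} sets ${\bf o}+\N{\bf p}_1+\cdots+\N{\bf p}_m$, where ${\bf o},{\bf p}_j\in\N^d$ and the ${\bf p}_j$ are linearly independent \cite{G-S}\cite{E-S}. A decomposition can be found effectively, since the theory of $(\N,+)$ is decidable.

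\begin{definition}
A {\it counter system} with $r$ counters is a finite oriented graph $(Q,E)$ without loops, possibly with multiple edges, together with a semilinear set $\Sigma_e\subset\N^r\times\N^r$ for each $e\in E$. A {\it run} is a sequence
\[
(q_1,\x_1)\xrightarrow{\,e_1\,}(q_2,\x_2)\xrightarrow{\,e_2\,}\cdots\xrightarrow{e_{k-1}}(q_k,\x_k)\qquad(k\ge1)
\]
with $\x_i\in\N^r$, in which $e_i$ is an edge from $q_i$ to $q_{i+1}$ and $(\x_i,\x_{i+1})\in\Sigma_{e_i}$. The first configuration $(q_1,\x_1)$ is arbitrary. The {\it weight} of the run is $\sum_i(|\x_i|+2)$, where $|\x|$ is the sum of the coordinates.

Let $\rho(n)$ be the number of runs of weight at most $n$. Let $H_{q,q'}(t)$ be the generating series, by weight, of the runs with $q_1=q$ and $q_k=q'$.
\end{definition}

We attach an erasure datum to the system. For each $e$, decompose the {\it complement} of $\Sigma_e$ into simple sets. A {\it test} is a triple $\kappa=(e,f,\lambda)$, where $e:q\to q'$ and $f:q'\to q''$ are edges and $\lambda={\bf o}_\kappa+\sum_j\N{\bf p}_{\kappa,j}$ is one of the simple sets for $e$.

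The vertices of the datum are the elements of $Q$, the elements of $E$ and the tests. The monoid $A$ has the basis $\gamma$, $\delta$, $\alpha_{q,i}$ $(q\in Q,\ 1\le i\le r)$. With $e$, $\kappa$ as above and $1\le i\le r$, the letters are as follows.
\[
\begin{array}{c|c|c}
\text{letter}&\text{endpoints}&\pi\\ \hline
a_{q,i}&q\to q&\alpha_{q,i}\\
L_e&q\to e&\gamma\\
b_{e,i},\ \ b_{e,r+i}&e\to e&\alpha_{q,i},\ \ \alpha_{q',i}\\
R_e&e\to q'&\delta\\
g_\kappa&e\to\kappa&\gamma\delta\\
d_{\kappa,j}&\kappa\to\kappa&\pi(b^{{\bf p}_{\kappa,j}})\\
h_\kappa&\kappa\to q''&\delta
\end{array}
\]
We write $a^{\x}$, $b^{(\x,\y)}$, $d^{\kk}$ for monomials in the loops at a vertex, and put $c_e:=L_eR_e$. The relations say that loops at the same vertex commute, and that
\begin{equation}\label{rules}
\begin{array}{ll}
L_e\,b_{e,i}=a_{q,i}\,L_e,\qquad& b_{e,r+i}\,R_e=R_e\,a_{q',i},\\[2pt]
g_\kappa\, d_{\kappa,j}=b^{{\bf p}_{\kappa,j}}g_\kappa,\qquad& g_\kappa h_\kappa=R_e\,c_f .
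\end{array}
\end{equation}
They are respected by $\pi$. The triggers are the paths $c_{e'}L_e\,b^{{\bf o}_\kappa}g_\kappa$, where $e'$ is any edge ending at $q$.

Informally, the brackets $L_e$ and $R_e$ absorb the two adjacent configurations. The letter $g_\kappa$ then subtracts periods of $\lambda$, and a trigger appears if exactly ${\bf o}_\kappa$ is left.

\begin{ass}\label{A:counter}
This datum satisfies {\rm (C1)--(C3)}.
\end{ass}

\begin{proof}
a) {\it Normal forms.} Regard each maximal subpath of loops as a commutative monomial, and read \eqref{rules} from left to right as rewriting rules. A step either lowers the total number of letters $g$ and $d$, or preserves it and lowers the number of letters $b$. So rewriting terminates. Two distinct steps applicable to a path consume different letters $b$, $d$ or $h$. They can be made in either order, with the same result. (The last two rules never apply to the same letter $g$.) By Newman's lemma, each element of $\Gamma$ has a unique irreducible form. These forms are $b^{(\x,\y)}$, $b^{(\x,\y)}g_\kappa$, $d^{\kk}$ and
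\begin{equation}\label{nf}
\mathsf U\ a^{\x_0}\,c_{e_1}a^{\x_1}\cdots c_{e_k}a^{\x_k}\ \mathsf W\qquad(k\ge0),
\end{equation}
where
\[
\mathsf U\in\{1,\ b^{(\x,0)}R_e,\ d^{\kk}h_\kappa\},\qquad
\mathsf W\in\{1,\ L_eb^{(0,\y)},\ L_eb^{(0,\y)}g_\kappa\}.
\]

b) {\it Left multiplication.} A letter $a$, $b$ or $d$ increases one exponent by one, in $\mathsf U$, in $\x_0$, or in one of the three short forms. A letter $R_e$ or $h_\kappa$ is simply prefixed. For the remaining letters we have
\begin{equation}\label{mult}
\begin{array}{ll}
L_e\cdot b^{(\x,0)}R_e\,w=a^{\x}c_e\,w,&
L_e\cdot b^{(\x,\y)}g_\kappa^{\epsilon}=a^{\x}L_eb^{(0,\y)}g_\kappa^{\epsilon},\\[2pt]
g_\kappa\cdot d^{\kk}h_\kappa\,w=b^{(\x,0)}R_e\,a^{\y}c_f\,w,\quad&
g_\kappa\cdot d^{\kk}=b^{(\x,\y)}g_\kappa .
\end{array}
\end{equation}
Here $\epsilon\in\{0,1\}$, and in the second line $(\x,\y)=\sum_jk_j{\bf p}_{\kappa,j}$, which determines $\kk$. All right hand sides are normal forms, so (C1) holds. We also see that left multiplication leaves unchanged the part of \eqref{nf} beginning with $c_{e_1}$.

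c) {\it The set $J$.} Say that \eqref{nf} has a {\it defect at} $i\ge1$ if either
\begin{itemize}
\item $i\le k-2$ and $(\x_i,\x_{i+1})\notin\Sigma_{e_{i+1}}$, or
\item $i=k$, $\mathsf W=L_eb^{(0,\y)}g_\kappa$ and $(\x_k,\y)$ lies in the set $\lambda$ of $\kappa$.
\end{itemize}
For $(\x,\y)={\bf o}_\kappa+\sum_jk_j{\bf p}_{\kappa,j}$ we have
\begin{align*}
c_{e'}L_eb^{{\bf o}_\kappa}g_\kappa\cdot d^{\kk}&=c_{e'}\,a^{\x}L_eb^{(0,\y)}g_\kappa,\\
c_{e'}L_eb^{{\bf o}_\kappa}g_\kappa\cdot d^{\kk}h_\kappa\,w&=c_{e'}\,a^{\x}c_e\,a^{\y}c_f\,w .
\end{align*}
The left hand sides are all the right multiples of triggers. Together with b), this shows that $J$ consists of the forms \eqref{nf} which have a defect. Let $S$ be the set of those which begin with $c_{e_1}$ and whose only defect is at $1$. An element of $J$ lies in $\Gamma s$ if and only if $s$ is its final segment beginning with $c_{e_i}$, where $i$ is its last defect. This proves (C2).

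d) Suppose $v\notin J$ and $zv\in J$. The defect of $zv$ must be at a new factor $c$, so we are in the left column of \eqref{mult}. The pair $[zv]$ is
\[
(\alpha_q^{\x},\ c_ew)\qquad\text{or}\qquad(\alpha_q^{\x}\,\delta\,\alpha_{q'}^{\y},\ c_fw).
\]
Its first component is not divisible by $\gamma$, whereas $\pi(z)$ is. Since $q\ne q'$, the pair determines $v$. This proves (C3).
\end{proof}

\begin{ass}\label{A:count}
Let $\Lambda$ be the monoid of this datum.

{\rm i)} There is $C$ such that $\rho(n)-\#Q\le V_\Lambda(n)\le(n+2)^C(\rho(n)+1)$ for all $n$.

{\rm ii)} $P_{\Lambda,\deg}$ is a linear combination of $1$ and the series $H_{q,q'}$, with coefficients holomorphic in $|t|<1$.

{\rm iii)} Suppose that $H_{q,q'}(t)\asymp(1-t)^{-\theta_0}$ as $t\uparrow1$ for all $q,q'$, where $\theta_0>5r$. Then $P_{\Lambda,\deg}(t)\asymp(1-t)^{-\theta}$ for some $\theta\in\theta_0+\N$.
\end{ass}

\begin{proof}
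Denote the two sums in \eqref{PL} by $F(t)$ and $S(t)$. If \eqref{nf} has no defect and $k\ge2$, then $\x_1,\dots,\x_{k-1}$ form a run. Its weight is the degree of $a^{\x_1}c_{e_2}\cdots a^{\x_{k-1}}c_{e_k}$. The choices for the remaining data $\mathsf U,\x_0,e_1,e_k,\x_k,\mathsf W$ depend only on the first and last vertices of the run. Hence
\begin{equation}\label{F}
F=F_0+\sum_{q,q'}F_{q,q'}H_{q,q'} ,
\end{equation}
where $F_0$ accounts for $k\le1$ and for the short forms. Each of $F_0$ and $F_{q,q'}$ enumerates, with positive weights on the coordinates, finitely many semilinear sets in dimensions at most $5r$. So its coefficients are polynomially bounded, and it is either zero or $\asymp(1-t)^{-d}$ for an integer $0\le d\le5r$.

An element of $S$ has the form $L_ev$, where $v\notin J$ begins with $R_e$. So $S(t)\le tF(t)$ coefficientwise. With \eqref{PL} and \eqref{F}, this gives iii) and the upper bound in i). For the lower bound, send a run to $a^{\x_1}c_{e_1}\cdots c_{e_{k-1}}a^{\x_k}\notin J$. This is injective except on the $\#Q$ runs sent to $1$.

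Finally, consider the forms \eqref{nf} which begin with $c_{e_1}$. The series $S(t)$ enumerates those without a defect at any $i\ge2$, minus those without any defect. Both enumerations have the shape \eqref{F}, the first with the run $\x_2,\dots,\x_{k-1}$. This proves ii).
\end{proof}

\section{Adjunction of a group of units}

This section is independent of \S3. Its aim is the following.

\begin{ass}\label{A:lift}
There is a finitely presented group $G$ with the following property. For every left cancellative monoid $\Lambda$ with a finite homogeneous presentation, there are a finitely presented cancellative monoid $M$ with group of units $G$ and a surjective homomorphism $M\to\Lambda$ whose fibres are the cosets $uG$. In particular, the degree of $\Lambda$ lifts to a discrete degree map on $M$, and
\[
P_{M,\deg}=P_{\Lambda,\deg}.
\]
A finite presentation of $M$ can be computed from that of $\Lambda$.
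\end{ass}

For a ring $B$ and a set $I$, the Steinberg group $\St(I,B)$ has generators $x_{ij}(b)$, where $i\ne j$ are in $I$ and $b\in B$, and relations
\[
\begin{array}{c}
x_{ij}(b)x_{ij}(b')=x_{ij}(b+b'),\qquad [x_{ij}(b),x_{jk}(b')]=x_{ik}(bb')\quad(i\ne k),\\[2pt]
[x_{ij}(b),x_{kl}(b')]=1\quad(j\ne k,\ i\ne l).
\end{array}
\]
It maps onto the subgroup $E(I,B)$ generated by the elementary matrices in the finitary linear group $GL(I,B)$. For countably infinite $I$, the kernel of this map is $K_2(B)$, and $GL(I,B)/E(I,B)=K_1(B)$. We use the following known results.

\begin{fact}
1. An associative $\F_2$-algebra with generators $y_1,y_2,\dots$ and recursively enumerable relations embeds in a finitely presented algebra, and the images of the $y_i$ can be computed from $i$. Indeed, Malcev's substitution $y_i\mapsto s^2t^{i+1}st$ embeds it in a recursively presented algebra on two generators \cite{Ma}, which embeds in a finitely presented one by Belyaev's theorem \cite{Be}.

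2. If $B$ is a finitely presented ring, then $\St(\{1,2,3,4\},B)$ is a finitely presented group \cite{K-M}.

3. Let $I$ be the disjoint union of three copies of $\N$. Houghton's group $\Pi$, of the permutations of $I$ which are eventually a translation on each copy, is finitely presented \cite{Br}.

4. An additive functor between categories of finitely generated projective modules induces maps on $K_1$ and $K_2$. Isomorphic functors induce the same maps, and a direct sum of functors induces the sum of the maps \cite{Q}.
\end{fact}

\begin{proof}[Proof of Assertion \ref{A:lift}]
Take $I$ as in Fact 3, and identify its first copy of $\N$ with $\{0,1,2,\dots\}$. Put $[d]:=\{0,\dots,d-1\}$. Let $\sigma:I\to I$ add $1$ on the first copy and fix the other two. Any injection of $I$ acts on finitary matrices, on Steinberg groups and on permutations, by renaming the indices and extending by the identity.

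\medskip
a) {\it The ring $B$.} Let a finite homogeneous presentation on an alphabet $X$ be given, and write $w\simeq w'$ for equivalence of words. For each defining relation $v=v'$, take two $[\deg v]\times[\deg v]$ matrices $Y(v,v')$ and $Y(v',v)$ of indeterminates. To an elementary transformation $avb\to av'b$ of words, attach the matrix $\sigma^{\deg b}Y(v,v')$. Let $B_0$ be the unital $\F_2$-algebra generated by the indeterminates, subject to the condition that the product of the matrices along every closed chain of transformations is the identity. These relations are recursively enumerable.

For $w\simeq w'$, the product along a chain from $w$ to $w'$ is then a well-defined matrix $Y(w,w')\in GL(I,B_0)$ supported on $[\deg w]$, and
\begin{equation}\label{cocycle}
\begin{array}{c}
Y(w,w')Y(w',w'')=Y(w,w''),\\[2pt]
Y(awb,aw'b)=\sigma^{\deg b}\,Y(w,w').
\end{array}
\end{equation}

Let $\mathcal L$ be the Leavitt algebra over $\F_2$. It is generated by $s_1,s_2,s_1',s_2'$ with $s_i's_j=\delta_{ij}$ and $s_1s_1'+s_2s_2'=1$. It is nonzero, and $\mathcal L\cong\mathcal L\oplus\mathcal L$ as a right module. Put
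\[
B_0\subset B_1:=B_0\otimes\mathcal L\subset B_2:=B_1\otimes\mathcal L .
\]
The functor $-\otimes\mathcal L$ is isomorphic to its own double. By Fact 4, both inclusions induce zero on $K_1$ and $K_2$.

Apply Fact 1 to the direct sum of the algebras $B_2$ of {\it all} finite homogeneous presentations, and adjoin a unit. We obtain one finitely presented ring $B$ in which every $B_2$ is effectively embedded, as a non-unital subring.

\medskip
b) {\it The group $G:=\St(I,B)\rtimes\Pi$ is finitely presented.} Let $\Pi_{123}$ be the pointwise stabilizer of $1,2,3$ in $\Pi$. It is isomorphic to $\Pi$, hence finitely generated. The subgroup $\St_3$ of $\St_4:=\St(\{1,2,3,4\},B)$ generated by the $x_{ij}(b)$ with $i,j\le3$ is finitely generated, because the ring $B$ is. Let $\tilde G$ be the quotient of $\St_4*\Pi$ by the following relations: the permutations of $\{1,2,3,4\}$ act on $\St_4$ by renaming indices, and $\Pi_{123}$ commutes with $\St_3$. It is finitely presented by Facts 2 and 3.

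The pointwise stabilizer of $1,2$ in $\Pi$ is generated by $\Pi_{123}$ and the transposition $(3\,4)$, since these generate a group transitive on $I\setminus\{1,2\}$. So it centralizes $x_{12}(b)$ in $\tilde G$. Hence $x_{p(1)p(2)}(b):=p\,x_{12}(b)\,p^{-1}$ $(p\in\Pi)$ is well defined in $\tilde G$, and agrees with the given elements of $\St_4$. A Steinberg relation involves at most four indices, so it is conjugate to a relation of $\St_4$. This defines an inverse to the natural map $\tilde G\to G$.

The endomorphism $\sigma$ of $G$ is injective. This is clear on $\Pi$. On any given element of $\St(I,B)$, it agrees with conjugation by a finitary permutation.

\medskip
c) {\it Lifting of matrices.} By the vanishing in a), we have a homomorphism
\[
\Theta:\ GL(I,B_0)\longrightarrow E(I,B_1)\longrightarrow\St(I,B_2)\longrightarrow\St(I,B)\subset G .
\]
The middle arrow sends each elementary matrix to the corresponding generator $x_{ij}(b)$. So $\Theta$ commutes with $\sigma$ and with $\Pi$. We need two properties.

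\smallskip
($\Theta$1) {\it If $Y$ is supported on $[d]$, then $\Theta(Y)$ commutes with $\sigma^d(G)$.}

The group $\sigma^d(G)$ is generated by the elements of $\Pi$ fixing $[d]$ pointwise and by the $x_{kl}(b)$ with $k,l\notin[d]$. The former fix $Y$, and hence $\Theta(Y)$. Applying one of them to an expression of $\Theta(Y)$ in the Steinberg generators, we obtain an expression without the indices $k,l$. So $\Theta(Y)$ commutes with $x_{kl}(b)$.

\smallskip
($\Theta$2) {\it If $\Theta(Y)\in\sigma^d(G)$, then the columns of $Y-1$ with index in $[d]$ vanish.}

Indeed, $\Theta(Y)$ then lies in $\sigma^d\St(I,B)$. Its image in $GL(I,B)$ is the identity plus the image of $Y-1$, and $B_0\to B$ is injective.

\medskip
d) {\it The monoid $M$.} Put $\Theta(w,w'):=\Theta(Y(w,w'))$. Give $X^*\times G$ the product
\[
(w,u)(w',u'):=(ww',\ \sigma^{\deg w'}(u)\,u'),
\]
and identify $(w',u)$ with $(w,\Theta(w,w')u)$ whenever $w\simeq w'$. By \eqref{cocycle}, this is an equivalence relation compatible with right multiplication. By \eqref{cocycle} and ($\Theta$1), it is compatible with left multiplication. Let $M$ be the quotient monoid.

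If we choose one word $w$ in each class, each element of $M$ has a unique representative $(w,u)$. So the group of units is $G$, and the fibres of $M\to\Lambda$ are its cosets. The left cancellativity of $M$ follows from that of $\Lambda$.

The monoid $M$ is generated by $X$ and a finite set of monoid generators $u$ of $G$. Take a finite monoid presentation of $G$, and add the relations
\[
u\,x=x\,\sigma^{\deg x}(u)\quad(x\in X),\qquad v'=v\,\Theta(v,v')
\]
for the defining relations $v=v'$ of $\Lambda$. These hold in $M$, and they bring every word to the form $wu$ with $w$ a chosen word. So they present $M$. The element $\Theta(v,v')$ can be computed by searching for an expression of $Y(v,v')$ as a product of elementary matrices over the recursively presented algebra $B_1$.

\medskip
e) {\it $M$ is right cancellative.} Let $\Lambda$ act on $Z:=\Lambda\times\N$ by left multiplication on the first factor. All its elements act injectively. For $x\in X$, the set $Z\setminus xZ$ is countable and contains $\{1\}\times\N$. So we may choose a bijection $\beta_x:[\deg x]\times\N\to Z\setminus xZ$. Since
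\[
Z\setminus ww'Z=w(Z\setminus w'Z)\sqcup(Z\setminus wZ),
\]
we obtain bijections $\beta_w:[\deg w]\times\N\to Z\setminus wZ$ for all words by the rule
\[
\beta_{ww'}(i,y)=
\begin{cases}
w\cdot\beta_{w'}(i,y)&\text{if } i<\deg w',\\
\beta_w(i-\deg w',y)&\text{otherwise.}
\end{cases}
\]
For $w\simeq w'$, the permutation $\beta_w^{-1}\beta_{w'}$ of $[\deg w]\times\N$ is a square matrix over the endomorphism ring of the $\F_2$-vector space with basis $\N$. These matrices satisfy \eqref{cocycle}. Hence there is a homomorphism from $B_0$ to that ring which sends every $Y(w,w')$ to $\beta_w^{-1}\beta_{w'}$.

Suppose now that $(w_1,u_1)(w,u)=(w_2,u_2)(w,u)$ in $M$. We may assume $d:=\deg w>0$. Then $w_1w\simeq w_2w$ and
\[
\Theta(w_1w,w_2w)=\sigma^d(u_1u_2^{-1}).
\]
By ($\Theta$2), $\beta_{w_1w}$ and $\beta_{w_2w}$ agree on $[d]\times\N$. That is, $w_1$ and $w_2$ agree on $Z\setminus wZ$. This set contains $(1,0)$, so $w_1\simeq w_2$. We may therefore take $w_1=w_2$. Then $\sigma^d(u_1u_2^{-1})=1$, and $u_1=u_2$.
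\end{proof}

\section{Growth functions of finitely presented cancellative monoids}

\begin{definition}
A function $\psi:\N\to\N$ is {\it admissible} if

i) $\psi(j+1)-\psi(j)\in\{0,1\}$ for all $j$,

ii) there is $\varepsilon>0$ with $\psi(j)\le(1-\varepsilon)j$ for all $j$,

iii) a Turing machine computes $\psi(j)$ from the binary expansion of $j$ in space $o(j)$.
\end{definition}

We can now state the main result.

\begin{theo}
For each of the following conditions, there is a finitely presented cancellative monoid $M$, with a discrete degree map $\deg:M\to\N$, which satisfies it and embeds in a group.
\begin{itemize}
\item[{\rm 1.}] $P_{M,\deg}(t)$ is the series \eqref{euler}. In particular, $\log V_M(n)\sim\pi\sqrt{2n/3}$.
\item[{\rm 2.}] $\log V_M(2^j)\asymp 2^{\psi(j)}+j$, where $\psi$ is any given admissible function.
\item[{\rm 3.}] There is an irrational $\theta$ with $V_M(n)\asymp n^\theta$, and $P_{M,\deg}(t)\asymp(1-t)^{-\theta}$ as $t\uparrow1$.
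\end{itemize}
\end{theo}

\begin{proof}
By Assertion \ref{A:lift}, it is enough to realize each growth by a left cancellative monoid $\Lambda$ with a finite homogeneous presentation. The embedding in a group is then automatic. Indeed, if $u\Lambda\cap v\Lambda=\emptyset$, then $u$ and $v$ generate a free monoid, and the growth is exponential. So in our cases any two principal right ideals of $\Lambda$ meet. The same then holds in $M$, and Ore's theorem applies.

\medskip
1. Use the Example of \S2. The number $V_\Lambda(n)$ is within a polynomial factor of the number of partitions of $n$, and the Hardy--Ramanujan formula gives the asymptotics.

\medskip
2. A deterministic program whose tests and assignments are definable in $(\N,+)$ is a counter system. Its lines are the vertices, and idle lines are inserted to avoid loops. We shall replace one edge of such a program by two parallel copies, called the {\it doubled edge}. Let $\nu(n)$ be the largest number of passages through it in a run of weight at most $n$. A run is determined by its first configuration, its length and its choices at the doubled edge. So for $n\ge2$,
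\[
2^{\nu(n)}\le\rho(n)\le\#Q\,(n+1)^{r+1}\,2^{\nu(n)} .
\]
In view of Assertions \ref{A:erase}, \ref{A:counter}, \ref{A:count} i), and of $V_\Lambda(n)\ge n$, it suffices to arrange that $1+\nu(2^j)\asymp2^{\psi(j)}$.

Choose $m\ge1$ with $(1-\varepsilon)(m+2)\le m$, and put $\psi_j:=\psi((m+2)j)\le mj$. The program has counters $j,k_1,\dots,k_m$ and some auxiliary counters. We call $j$ the {\it level}, and regard the $k_i$ as the digits of $k:=\sum_ik_i2^{(i-1)j}$. The program repeats the following {\it round}.
\begin{itemize}
\item[(a)] Set all auxiliary counters to $0$. Compute $2^j$, and stop unless all $k_i<2^j$.
\item[(b)] Compute $\psi_j$ and $\psi_{j+1}$. If $\psi_{j+1}>\psi_j$ and $2^{mj-\psi_j}$ divides $k$, pass through the doubled edge.
\item[(c)] Count an auxiliary counter down from $2^j$ to $0$.
\item[(d)] Replace $(j,k)$ by $(j,k+1)$, or by $(j+1,0)$ if $k=2^{mj}-1$.
\end{itemize}
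The divisibility in (b) is tested by halving copies of the digits $k_i$, so that $k$ itself is never stored. The Turing machine for $\psi$ is simulated by storing the two halves of its tape in counters. By iii), this takes $2^{o(j)}$ steps with values $2^{o(j)}$. Thus a complete round of level $j$ has $O(2^j)$ steps, and after its first step all counters are $O(2^j)$. By (c), its weight is at least $4^j/2$.

Fix $J$ and put $n:=2^{(m+2)J}$. The run which begins a round with all counters zero completes the levels $0,\dots,J$ with weight $O(n)$. Its number of passages through the doubled edge is
\[
\nu_J:=\sum_{j\le J,\ \psi_{j+1}>\psi_j}2^{\psi_j}.
\]
The exponents in this sum are distinct, $\psi_0=0$, and $\psi_{j+1}-\psi_j\le m+2$. Hence $1+\nu_J\asymp2^{\psi_J}$. This gives the lower bound.

For the upper bound, consider a run of weight at most $n$ from an arbitrary configuration. Every cycle of the program through the doubled edge contains the first line of (a). So the incomplete rounds at the two ends of the run contribute at most two passages. The complete rounds have consecutive values of $(j,k)$. Those of level at most $J$ contribute at most $\nu_J$. A whole level $j>J$ has weight at least $2^{mj}4^j/2>n$, so the complete rounds meet at most two such levels. In each of these the run has at most $2n/4^j$ complete rounds, which contribute at most
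\[
1+\frac{2n}{4^j}\,2^{\psi_j-mj}=1+2\cdot2^{\psi_j-(m+2)(j-J)}\le1+2\cdot2^{\psi_J}
\]
passages, by i). Thus $\nu(n)=O(2^{\psi_J})$. Since $\nu$ is monotone and $\psi$ satisfies i), the two bounds give $1+\nu(2^j)\asymp2^{\psi(j)}$.

\medskip
3. Take one counter, two vertices and $33$ edges in each direction, all with $\Sigma_e=\{(x,2x+1)\mid x\in\N\}$. From a given vertex and a given value $x$ there are $33^{k-1}$ runs with $k$ configurations, each of weight $(2^k-1)(x+1)+k$. So, for either parity of $k$, the number of runs of weight at most $n$ is $\asymp n^{\theta_0}$, where $\theta_0=\log_233>5$. Hence $H_{q,q'}(t)\asymp(1-t)^{-\theta_0}$. Assertion \ref{A:count} iii) gives $P:=P_{\Lambda,\deg}\asymp(1-t)^{-\theta}$ with $\theta\in\theta_0+\N$, and $\theta$ is irrational. Finally, the inequalities
\[
P(e^{-K/n})-e^{-K/2}P(e^{-K/(2n)})\le V_\Lambda(n)\le e\,P(e^{-1/n}),
\]
with a large constant $K$, give $V_\Lambda(n)\asymp n^\theta$.
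\end{proof}

\begin{cor}
There are finitely presented cancellative monoids with an integral discrete degree map and with the following growth.

{\rm i)} $\log V_M(n)\asymp n^\alpha$, for any given algebraic number $0<\alpha<1$.

{\rm ii)} $\log V_M(n)/\log n\to\infty$ and $V_M(n)\le n^{f(n)}$ for large $n$, for any given computable nondecreasing unbounded function $f:\N\to\N$.
\end{cor}

\begin{proof}
i) The function $\psi(j)=\lfloor\alpha j\rfloor$ is admissible.

ii) Compute odd numbers $j_1<j_2<\cdots$ with $j_i\ge4i$ and $f(j_i)\ge4^i$, taking each $j_i$ larger than the time spent so far. Then $\chi(j):=\#\{i\mid j_i\le j\}$ is computable in space $o(j)$, provided that the $j_i$ are taken large enough. Put $\psi(0)=0$ and $\psi(j)=\lfloor\log_2j\rfloor+\chi(j)$. This function is admissible, and the Theorem gives $\log V_M(2^j)\asymp j\,2^{\chi(j)}$. Here $2^{\chi(j)}$ tends to infinity, and is at most $\sqrt{f(j)}$ for large $j$.
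\end{proof}

\section{The skew growth function at the radius of convergence}

For the monoid in part 1 of the Theorem, the inversion formula of \cite{S} evaluates the signed sum over all towers of minimal common multiples as
\[
N_{M,\deg}(t)=\frac{(1-t)^3(1-t^2)\,\varphi(t)}{(1-t)(1-t^2)\,\varphi(t)+t\,(2+t-2t^2)},
\]
where $\varphi(t)=\sum_{k\in\Z}(-1)^kt^{k(3k-1)/2}$ is Euler's pentagonal series. This function vanishes to infinite order as $t\uparrow1$. For the monoid in part 3, the order of vanishing is irrational.

Say that $(M,\deg)$ has {\it property} (Z) if $N_{M,\deg}=1/P_{M,\deg}$ continues holomorphically to a neighbourhood of the radius of convergence of $P_{M,\deg}$, and vanishes at that point. Problem 5.7 i) of \cite{S} asks, in the variable $s=-\log t$, for a description of the monoids with this property. The examples above show that finite presentation does not imply it. In fact there is no effective description.

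\begin{ass}
No algorithm decides property {\rm (Z)} from a finite presentation of a monoid and the degrees of its generators, even when the monoid is known to be cancellative and the degree map to be integral and discrete.
\end{ass}

\begin{proof}
It is undecidable whether a two-counter machine $\mathcal M$, started with both counters zero, halts \cite{Mk}. Take the program in part 2 of the proof of the Theorem, for $\psi(j)=\lfloor j/2\rfloor$. Before (d), let it simulate $j$ steps of $\mathcal M$. If $\mathcal M$ has halted, let it {\it reset}: it passes through a second doubled edge, which sets all counters to zero and leads to the first line of (a). By \S3 and \S4 we can compute a finite presentation of the corresponding cancellative monoid $M$.

Suppose that $\mathcal M$ does not halt. Then a run can reset only in its initial incomplete round. The estimates of \S5 remain valid, and $\log V_M(n)\asymp\sqrt n$. So $P_{M,\deg}$ has radius of convergence $1$, and grows faster than every power of $(1-t)^{-1}$ as $t\uparrow1$. Hence (Z) fails.

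Suppose that $\mathcal M$ halts in $j_0$ steps. Then every complete round of level at least $j_0$ ends with a reset. A run without a reset therefore passes through a bounded number of doubled edges, and the number of such runs of weight at most $n$ is polynomially bounded. Any other run consists of a run without a reset, a first reset, some number of full periods from one reset to the next, and a part of a period. A period has a fixed weight $w$, and can be traversed in a fixed number $K\ge2$ of ways. Thus
\[
H_{q,q'}(t)=H'_{q,q'}(t)+\frac{H''_{q,q'}(t)}{1-Kt^w}
\]
with $H'_{q,q'}$ and $H''_{q,q'}$ holomorphic in $|t|<1$. By Assertion \ref{A:count} i) and ii), $P_{M,\deg}$ is meromorphic in the unit disc and has radius of convergence less than $1$. By Pringsheim's theorem it is singular at that radius, so it has a pole there. Hence (Z) holds.
\end{proof}

The construction needs infinitely many units. Indeed, in a cancellative monoid $M$ with a finite group of units $G$, an element of $M/G$ has the form $uvG$, for given $v$, for at most $\#G$ elements $u$. Erasure, on the other hand, identifies unboundedly many left factors. The following question remains open.

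\begin{prob}
Is there a cancellative monoid with a finite homogeneous presentation, and thus without non-trivial units, whose growth is intermediate?
\end{prob}

\begin{thebibliography}{G-G-S-S}

\bibitem[Be]{Be} V.~Ya.~Belyaev, Subrings of finitely presented associative rings, {\it Algebra i Logika} {\bf 17} (1978), 627--638.

\bibitem[Br]{Br} K.~S.~Brown, Finiteness properties of groups, {\it J. Pure Appl. Algebra} {\bf 44} (1987), 45--75.

\bibitem[E-S]{E-S} S.~Eilenberg and M.~P.~Sch\"utzenberger, Rational sets in commutative monoids, {\it J. Algebra} {\bf 13} (1969), 173--191.

\bibitem[F-P-Z]{F-P-Z} Z.~Fu, Y.~Peng and Y.~Zhang, The monoid representation of upho posets and total positivity, arXiv:2411.04123.

\bibitem[G-G-S-S]{G-G-S-S} Y.~Gao, J.~Guo, K.~Seetharaman and I.~Seidel, The rank-generating functions of upho posets, {\it Discrete Math.} {\bf 345} (2022), 112629.

\bibitem[G-S]{G-S} S.~Ginsburg and E.~H.~Spanier, Semigroups, Presburger formulas, and languages, {\it Pacific J. Math.} {\bf 16} (1966), 285--296.

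\bibitem[G1]{G1} R.~I.~Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 48} (1984), 939--985.

\bibitem[G2]{G2} R.~I.~Grigorchuk, Cancellative semigroups of power growth, {\it Mat. Zametki} {\bf 43} (1988), 305--319.

\bibitem[G3]{G3} R.~I.~Grigorchuk, Milnor's problem on the growth of groups and its consequences, arXiv:1111.0512.

\bibitem[Gr]{Gr} M.~Gromov, Groups of polynomial growth and expanding maps, {\it Publ. Math. IH\'ES} {\bf 53} (1981), 53--73.

\bibitem[K-S]{K-S} O.~G.~Kharlampovich and M.~V.~Sapir, Algorithmic problems in varieties, {\it Internat. J. Algebra Comput.} {\bf 5} (1995), 379--602.

\bibitem[Ko]{Ko} Y.~Kobayashi, A finitely presented monoid which has solvable word problem but has no regular complete presentation, {\it Theoret. Comput. Sci.} {\bf 146} (1995), 321--329.

\bibitem[Kc]{Kc} D.~Ko\c{c}ak, Finitely presented quadratic algebras of intermediate growth, arXiv:1506.01241.

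\bibitem[K-M]{K-M} S.~Krsti\'c and J.~McCool, Presenting $GL_n(k\langle T\rangle)$, {\it J. Pure Appl. Algebra} {\bf 141} (1999), 175--183.

\bibitem[Ma]{Ma} A.~I.~Malcev, On a representation of nonassociative rings, {\it Uspekhi Mat. Nauk} {\bf 7} (1952), 181--185.

\bibitem[Mi]{Mi} J.~Milnor, Problem 5603, {\it Amer. Math. Monthly} {\bf 75} (1968), 685--686.

\bibitem[Mk]{Mk} M.~Minsky, {\it Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem[Q]{Q} D.~Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem[S]{S} K.~Saito, Inversion formula for the growth function of a cancellative monoid, arXiv:1201.5496.

\bibitem[S-T]{S-T} Y.~Shalom and T.~Tao, A finitary version of Gromov's polynomial growth theorem, {\it Geom. Funct. Anal.} {\bf 20} (2010), 1502--1547.

\bibitem[Sh]{Sh} J.~B.~Shearer, A graded algebra with a non-rational Hilbert series, {\it J. Algebra} {\bf 62} (1980), 228--231.

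\end{thebibliography}

\end{document}
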